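\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\us}{{\underline{s}}}
\newcommand{\bw}{\boldsymbol\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Sharp Variational Formulas for Abelian Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hu and Norton wrote the smoothing of a stable differential as an iterated series. For small plumbing parameters $\us$ they proved that it converges and that the correction has norm $O(\sqrt{|\us|})$. We prove convergence on the whole plumbing polydisc, for every stable curve. We obtain optimal upper and lower bounds for the correction, and optimal remainders of every order for the differential and for the period matrix. The constants do not depend on the curve.

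We also treat seams of arbitrary shape. The series converges for all curves with given seams if and only if the seams are circles. We determine its worst rate of growth, and show that it is always Mittag-Leffler summable to the correct differential.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a stable curve over $\CC$. The components $C_v$ of its normalization are indexed by the vertices of the dual graph. The preimages $q_e$ of the nodes are indexed by the oriented edges, with $q_e$ and $q_{-e}$ lying over the same node. Fix pairwise disjoint open neighborhoods $V_e$ of the points $q_e$, and coordinates $z_e$ mapping $(V_e,q_e)$ biholomorphically onto $(\DD,0)$, where $\DD$ is the unit disc. Given parameters $s_e=s_{-e}$ with $0<|s_e|<1$, we remove the \emph{caps} $U_e=\{|z_e|<\sqrt{|s_e|}\}$ and obtain a bordered surface $\hC$. Gluing its boundary curves $\gamma_e$, the \emph{seams}, by $z_ez_{-e}=s_e$ gives the plumbed surface $C_\us$. We write $|\us|=\max_e|s_e|$.

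\subsection{Motivations}
A stable differential $\Omega$ on $C$ does not in general match across the seams. The \emph{jump problem} asks for the holomorphic differential $\eta$ on $\hC$, with vanishing $A$-periods, such that $\Omega_\us=\Omega+\eta$ is holomorphic on $C_\us$. The main theorem of Hu and Norton \cite[Theorem 3.3]{HN} gives $\eta$ as a series $\sum_{k\ge1}\eta^{(k)}$ of iterated integrals of kernels on the fixed surfaces $C_v$, and shows that $\|\eta\|=O(\sqrt{|\us|})$.

That theorem requires $|\us|$ to be small. Both the threshold and the implied constant depend on the kernels and on the number of nodes. It therefore does not say whether the formula is valid on a given surface, or how many terms are needed. We determine the range of validity and the optimal constants.

\subsection{Results and structure of the paper}
For a holomorphic differential put $\|\phi\|_D^2=\frac{i}{2\pi}\int_D\phi\wedge\overline\phi$; the subscript is omitted when $D=\hC$. Expand $\Omega$ on $V_e$ as
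\begin{equation}\label{expansion}
\Omega=r_e\frac{dz_e}{z_e}+\sum_{m\ge1}x_{e,m}\frac{d(z_e^m)}{\sqrt m}.
\end{equation}
The sequence $x=(x_{e,m})$ is square summable, and together with $\us$ it determines the jumps of $\Omega$.

\begin{thm}[=Theorems \ref{main} and \ref{sharp}]\label{intro1}
For every stable differential on every stable curve, and for all $0<|s_e|<1$, the series $\sum_k\eta^{(k)}$ converges to the $A$-normalized solution $\eta$ of the jump problem. With $d_{e,m}=|s_e|^m$ we have
\begin{equation}\label{twosided}
\sum_{e,m}d_{e,m}\frac{1-d_{e,m}}{1+d_{e,m}}|x_{e,m}|^2
\le\|\eta\|^2\le
\sum_{e,m}d_{e,m}\frac{1+d_{e,m}}{1-d_{e,m}}|x_{e,m}|^2,
\end{equation}
and for every $N\ge0$
\begin{equation}\label{tail}
\Big\|\eta-\sum_{k=1}^N\eta^{(k)}\Big\|^2\le|\us|^{2N+1}\,\frac{1+|\us|}{1-|\us|}\sum_{e,m}|x_{e,m}|^2 .
\end{equation}
These bounds are optimal. For every $\us$ and every $x\in\ell^2$, each number allowed by \eqref{twosided} is a limit of values $\|\eta\|^2$ for stable differentials whose coefficients tend to $x$. The constant in \eqref{tail} cannot be lowered for any $\us$ or $N$.
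\end{thm}

Optimality refers to the class of all stable curves. The genus of our extremal curves is unbounded, and we do not determine the best constants in a fixed genus.

Next let $\tau(\us)$ be the period matrix of $C_\us$, for the basis of differentials with $A$-periods $2\pi i\delta_{jk}$. Let $\mathbf r_e\in\ZZ^g$ be the vector of residues at $q_e$ of the limiting basis.

\begin{cor}[=Corollary \ref{matrix} and Theorem \ref{sharp}]
For all $0<|s_e|<1$,
\begin{equation}\label{tauexp}
\tau(\us)=\sum_{\rm nodes}\mathbf r_e\mathbf r_e^{t}\log s_e+\tau^{(0)}+\sum_{k\ge1}\tau^{(k)}(\us),
\end{equation}
where $\tau^{(0)}$ is constant and the $\tau^{(k)}$ are given by \eqref{tauk}. Put $Y=-\re\tau^{(0)}$. Then for all $N\ge0$ and $a,b\in\CC^g$,
\begin{equation}\label{tautail}
\Big|\sum_{k>N}b^{t}\tau^{(k)}(\us)\,a\Big|\le\frac{2|\us|^{N+1}}{1-|\us|}\,(a^*Ya)^{1/2}(b^*Yb)^{1/2},
\end{equation}
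and the constant is optimal.
\end{cor}

The polydisc is not the whole range in which plumbing makes sense. The relation $z_ez_{-e}=s_e$ defines a surface whenever it matches the boundaries of disjoint caps, round or not (Definition \ref{datum}), and the $\eta^{(k)}$ are still defined by the same formulas. One would like the series to converge whenever the surface exists. This is false, and the next theorem gives the exact replacement. Let $\kappa\in[0,1)$ be the largest of the Grunsky norms of the plane curves $z_e(\gamma_e)$; the definition is recalled in Section \ref{sec:seams}. It vanishes exactly when all these curves are circles.

\begin{thm}[=Theorems \ref{summation} and \ref{divergence}]\label{intro3}
For arbitrary analytic seams, the $A$-normalized solution of the jump problem is the $L^2$-limit
\begin{equation}\label{ML}
\eta=\lim_{\delta\downarrow0}\sum_{k\ge0}\frac{\eta^{(k+1)}}{\Gamma(1+\delta k)},
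\end{equation}
and
\begin{equation}\label{growth}
\limsup_{k\to\infty}\|\eta^{(k)}\|^{1/k}<\sqrt{\frac{1+\kappa}{1-\kappa}}.
\end{equation}
For any prescribed plane curves $z_e(\gamma_e)$, the right side is the supremum of the left side over all stable curves and stable differentials. In particular, $\sum_k\eta^{(k)}$ converges for all of them if and only if every $z_e(\gamma_e)$ is a circle.
\end{thm}

Section \ref{sec:setup} writes the series in terms of two operators. Section \ref{sec:main} proves the bounds, and Section \ref{sec:periods} treats periods. Section \ref{sec:examples} constructs the extremal curves, by showing that the area inequality is, up to approximation, the only constraint on the local expansions of a normalized differential. Section \ref{sec:seams} treats general seams, and ends with a divergent example in genus two.

\subsection{Prior work}
Variational formulas at one node are due to Fay \cite{Fay} and Yamada \cite{Yam}. Mason and Tuite \cite{MT} expressed Yamada's formulas through infinite moment matrices, and proved convergence, as power series, on the full sewing disc. Tuite \cite{Tu} gives such formulas for a sphere with $g$ handles. The matrix expression in Theorem \ref{periods} is of the same kind; the new point there is the estimate. The iteration for an arbitrary stable curve was introduced by Grushevsky, Krichever and Norton \cite{GKN} for real-normalized differentials, and adapted to $A$-normalization in \cite{HN}. Its terms are not homogeneous in $\us$, so its convergence is a different question from that of the Taylor series of $\Omega_\us$. Genus-independent estimates on a whole plumbing disc, for the curvature of the Hodge bundle, appear in recent work of Bakker and Grushevsky \cite{BG}.

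Our basic tool is the area method, and Lemmas \ref{area} and \ref{grunsky} are classical in substance. They go back to Grunsky \cite{Gr}. For several discs on the sphere see Radnell, Schippers and Staubach \cite{RSS}. For higher genus see Schippers and Staubach \cite{SS} and the work of Shirazi described there. For planar circular domains, convergence without a separation hypothesis was proved by Mityushev \cite{Mi}. The energy argument that locates the eigenvalues in Section \ref{sec:seams} is modeled on the classical one for the Neumann--Poincar\'e operator. To our knowledge, the bounds in Theorem \ref{intro1}, their optimality, and Theorem \ref{intro3} are new even for one node.

\section{Plumbing and the Jump Problem}\label{sec:setup}

Let $E$ be the set of oriented edges. Write $v(e)$ for the vertex with $q_e\in C_{v(e)}$, and $E_v=\{e:v(e)=v\}$. Stability of $C$ is not used in this section.

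\subsection{Plumbing data}

\begin{df}[Plumbing datum]\label{datum}
A \emph{plumbing datum} consists of
\begin{enumerate}
\item discs $U_e\ni q_e$ with disjoint closures, bounded by analytic Jordan curves $\gamma_e$, which are oriented as $\partial U_e$;
\item injective holomorphic coordinates $z_e$ on neighborhoods of $\overline U_e$, with $z_e(q_e)=0$;
\item numbers $s_e=s_{-e}\ne0$ such that $z\mapsto s_e/z$ maps the \emph{plane seam} $\Lambda_e=z_e(\gamma_e)$ onto $\Lambda_{-e}$.
\end{enumerate}
Put $\hC_v=C_v\setminus\bigcup_{e\in E_v}U_e$ and $\hC=\bigsqcup_v\hC_v$. The surface $C_\us$ is obtained from $\hC$ by the gluing maps $I_e=z_{-e}^{-1}(s_e/z_e)$. The datum described at the start of the introduction is called \emph{standard}.
\end{df}

Fix a Lagrangian subgroup of each $H_1(C_v,\ZZ)$. A differential is \emph{$A$-normalized} if its periods vanish on these subgroups and on the seams. Together these cycles span a Lagrangian subgroup of $H_1(C_\us,\ZZ)$, so the jump problem has at most one $A$-normalized solution.

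\subsection{The iteration}
Let $H$ be the Hilbert space of square integrable holomorphic differentials $a=(a_e)$ on $U=\bigsqcup U_e$. Let $H_0$ be the dense subspace of those that extend holomorphically across the seams. The regular parts $x_e=\Omega-r_e\,dz_e/z_e$ form an element $x\in H_0$.

For a collection $\phi=(\phi_e)$ of differentials along the seams, put $(J\phi)_e=I_e^*\phi_{-e}$, so that $J^2=1$. If $a\in H$, then $(Ja)_e$ is holomorphic on the whole exterior of $\Lambda_e$ in the $z_e$-sphere. Let $f_e$ be its primitive vanishing at $\infty$.

Let $\omega_v(z,w)$ be the $A$-normalized fundamental bidifferential of $C_v$. For $z$ near $\overline U_e$ and $w$ near $\overline U_{e'}$, let $\bw_v$ be $\omega_v$ if $e\ne e'$, and $\omega_v-dz_e\,dw_e/(z_e-w_e)^2$ if $e=e'$. This kernel is holomorphic. Define
\begin{align}
(Ka)(z)&=-\frac1{2\pi i}\sum_{e'\in E_v}\oint\omega_v(z,w)f_{e'}(w),\qquad z\in\operatorname{int}\hC_v,\notag\\
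(Ta)_e(z)&=-\frac1{2\pi i}\sum_{e'\in E_{v(e)}}\oint\bw_{v(e)}(z,w)f_{e'}(w).\label{defT}
\end{align}
The contours run just outside the $\gamma_{e'}$, and in the first formula $z$ lies outside them.

\begin{lm}\label{operators}
\begin{enumerate}
\item We have $Ka=Ja+Ta$ just outside the seams. Moreover $Ka$ is the only $A$-normalized holomorphic differential on $\operatorname{int}\hC$ whose difference with $Ja$ extends holomorphically over $\overline U$.
\item The operator $T:H\to H$ is compact and takes values in $H_0$. The operator $K:H\to L^2(\hC)$ is bounded, and $\|Ta\|_U\le\mathrm{const}\cdot\|Ka\|$.
\item If $y\in H$ satisfies $y-Ty=x$, then $Ky$ is the $A$-normalized solution of the jump problem.
\end{enumerate}
\end{lm}

\begin{proof}
(1) By Cauchy's formula, the polar part of $\omega_v$ contributes $df_e$ to $Ka$. The normalization is inherited from $\omega_v$. Two differentials with the stated property differ by an $A$-normalized holomorphic differential on each $C_v$, which is zero.

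(2) Fix the contours in \eqref{defT}. On them $f_{e'}=O(\|a\|_U)$. Hence $Ta$ is holomorphic and $O(\|a\|_U)$ on a fixed neighborhood of $\overline U$, and $T$ is compact by Montel's theorem. The boundedness of $K$ follows from (1) near the seams and from the integral formula elsewhere. Finally, $(Ta)_e$ is the Cauchy integral of $Ka$, in the coordinate $z_e$, over a fixed contour in $\operatorname{int}\hC$. This gives the last estimate.

(3) By (2), $y\in H_0$. Along $\gamma_e$ we have $\Omega+Ky=r_e\,dz_e/z_e+(y+Jy)_e$. Since $r_{-e}=-r_e$, this collection is $J$-invariant.
\end{proof}

The terms constructed in \cite{HN} are $A$-normalized and satisfy $\eta^{(k)}=J\xi^{(k-1)}+\xi^{(k)}$, where $\xi^{(0)}=x$ and the $\xi^{(k)}$ are holomorphic on the closed caps. By (1) they are
\begin{equation}\label{terms}
\xi^{(k)}=T^kx,\qquad\eta^{(k)}=KT^{k-1}x .
\end{equation}
We take \eqref{terms} as the definition for every plumbing datum.

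\section{Sharp Bounds for Stable Differentials}\label{sec:main}

\subsection{The area identity}
For differentials $\phi=dF$ and $\psi$ with zero period along a closed curve $\gamma$, put
$$
[\phi,\psi]_\gamma=\frac{i}{2\pi}\oint_\gamma F\,\overline\psi .
$$
Integration by parts shows that this form is Hermitian.

\begin{lm}\label{area}
Let $X$ be a compact Riemann surface with a chosen Lagrangian, and let $D_j\subset X$ be finitely many smoothly bounded discs with disjoint closures. If $\phi$ is holomorphic near $X'=X\setminus\bigcup D_j$, with zero periods on the Lagrangian and on each $\partial D_j$, then
$$
\|\phi\|^2_{X'}=-\sum_j[\phi,\phi]_{\partial D_j}.
$$
\end{lm}

\begin{proof}
Extend a primitive of $\phi$ near $\partial D_j$ smoothly over $D_j$. This extends $\phi|_{X'}$ to a closed form $\tilde\phi$ on $X$. Both $\tilde\phi$ and its conjugate have zero $A$-periods, so $\int_X\tilde\phi\wedge\overline{\tilde\phi}=0$ by the bilinear relations. Now apply Stokes' theorem on each $D_j$.
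\end{proof}

Suppose that $X$ carries disjoint open discs $V_e$ with biholomorphic coordinates $\zeta_e:V_e\to\DD$. For $m\ge1$ put $\eps_{e,\pm m}=d(\zeta_e^{\pm m})/\sqrt m$. The $\eps_{e,m}$ with $m\geq1$ form an orthonormal basis of the square integrable holomorphic differentials on $V=\bigsqcup V_e$. We use it to identify this space with $\ell^2$.

\begin{lm}\label{grunsky}
Let $\phi$ be holomorphic and $A$-normalized on $X\setminus\bigcup\{|\zeta_e|\le\rho_e\}$, where $0<\rho_e<1$, with Laurent expansions $\sum_{m\ge1}(\mu_{e,m}\eps_{e,-m}+b_{e,m}\eps_{e,m})$. Then for $\rho_e\le t_e<1$
\begin{equation}\label{laurent}
\|\phi\|^2_{X\setminus\bigcup\{|\zeta_e|\le t_e\}}=\sum_{e,m}\big(t_e^{-2m}|\mu_{e,m}|^2-t_e^{2m}|b_{e,m}|^2\big).
\end{equation}
Moreover $b=G\mu$, where the \emph{Grunsky operator} $G:\ell^2\to\ell^2$ is a linear contraction depending only on $X$, the Lagrangian and the coordinate discs.
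\end{lm}

\begin{proof}
For $t_e>\rho_e$, formula \eqref{laurent} is Lemma \ref{area} together with Parseval's identity. Monotone convergence allows $t_e=\rho_e$. The left side is nonnegative, so letting all $t_e\to1$ gives $\|b\|_{\ell^2}\le\|\mu\|_{\ell^2}$. Thus $\mu\mapsto b$ is a well-defined linear contraction on the space of those $\mu$ that occur. Every finitely supported $\mu$ occurs, for a normalized differential of the second kind, so the map extends to $\ell^2$.
\end{proof}

\subsection{Convergence and the two-sided bound}
From here until the end of Section \ref{sec:examples} the plumbing is standard, and $\zeta_e=z_e$. We abbreviate $d_{e,m}=|s_e|^m$ to $d$, and omit the indices in sums over all $(e,m)$. For $a=\sum a_{e,m}\eps_{e,m}\in H$ we have
$$
\|a\|_U^2=\sum d\,|a|^2,\qquad\|a\|_V^2=\sum|a|^2\in[0,\infty].
$$
Define $(Sa)_{e,m}=s_e^ma_{-e,m}$. The Laurent coefficients of $Ka$ are $\mu=Sa$ and $b=Ta$. Hence $T=GS$, where $G$ is the direct sum of the Grunsky operators of the $C_v$. Lemma \ref{grunsky} gives, for each $v$,
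\begin{align}
\|Ka\|^2_{\hC_v}&=\sum_{e\in E_v}\big(\|a_{-e}\|_U^2-\|(Ta)_e\|_U^2\big),\label{energy}\\
\sum_{e\in E_v}\|(Ta)_e\|_V^2&\le\sum_{e\in E_v}\sum_m d_{e,m}^2|a_{-e,m}|^2.\label{contract}
\end{align}

\begin{thm}\label{main}
For all $0<|s_e|<1$ the norm of $T$ on $H$ is at most $|\us|$. The series $\sum_k\eta^{(k)}$ converges in $L^2(\hC)$ to the $A$-normalized solution $\eta$, and \eqref{twosided} and \eqref{tail} hold.
\end{thm}

\begin{proof}
\textbf{Step 1.} Summing \eqref{contract} over $v$ gives
$$
\|Ta\|_U^2\le|\us|\,\|Ta\|_V^2\le|\us|\sum d^2|a|^2\le|\us|^2\|a\|_U^2 .
$$
So $y=\sum_{k\ge0}T^kx$ converges in $H$. By Lemma \ref{operators}, $\sum_k\eta^{(k)}=Ky$ is the solution.

\textbf{Step 2.} We prove \eqref{twosided} for $\eta=K(1-T)^{-1}x$ with an arbitrary $x\in H$. Put $b=Ty$, so that $y=x+b$. By \eqref{contract} and \eqref{energy},
\begin{equation}\label{constraint}
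\sum|b|^2\le\sum d^2|x+b|^2,\qquad
\|\eta\|^2=\|y\|_U^2-\|b\|_U^2=\sum d\,\big(|x|^2+2\re(x\overline b)\big).
\end{equation}
The inequality confines $b$ to an ellipsoid, on which $\|\eta\|^2$ is an affine function. Set
$$
b=\frac{d^2x}{1-d^2}+b',\qquad Q=\sum\frac{d^2|x|^2}{1-d^2}.
$$
After completing the square, \eqref{constraint} becomes
\begin{equation}\label{ellipsoid}
\sum(1-d^2)|b'|^2\le Q,\qquad
\|\eta\|^2=\sum d\,\frac{1+d^2}{1-d^2}|x|^2+2\re\sum d\,x\overline{b'} .
\end{equation}
By the Cauchy--Schwarz inequality, $|\sum d\,x\overline{b'}|\le Q$. Hence $\|\eta\|^2$ lies between the two numbers
$$
\sum d\,\frac{1+d^2\pm2d}{1-d^2}|x|^2=\sum d\,\frac{1\pm d}{1\mp d}|x|^2 .
$$

\textbf{Step 3.} The remainder after $N$ terms is $K(1-T)^{-1}T^Nx$. By Step 2 its squared norm is at most $\frac{1+|\us|}{1-|\us|}\|T^Nx\|_U^2$. By Step 1, $\|T^Nx\|_U^2\le|\us|^{2N+1}\|x\|_V^2$. This proves \eqref{tail}.
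\end{proof}

The same two relations control each component, with each parameter counted separately. A path of length $k$ from $v$ is a sequence $(e_1,\dots,e_k)$ with $v(e_1)=v$ and $v(e_{j+1})=v(-e_j)$.

\begin{prop}
Fix $v$. Let $w_k(e)$ be the maximum of $|s_{e_1}|\,|s_{e_2}\cdots s_{e_k}|^2$ over the paths from $v$ with $e_k=e$, or $0$ if there are none. Then
$$
\|\eta^{(k)}\|^2_{\hC_v}\le\sum_ew_k(e)\,\|x_{-e}\|_V^2 .
$$
\end{prop}

\begin{proof}
Put $\Phi_j(a)=\sum_ew_j(e)\|a_{-e}\|_V^2$. By \eqref{energy}, $\|Ka\|_{\hC_v}^2\le\Phi_1(a)$. For a vertex $u$ let $W_j(u)=\max\{w_j(e):v(-e)=u\}$, so that $w_{j+1}(e)=W_j(v(e))|s_e|^2$. By \eqref{contract},
$$
\Phi_j(Ta)\le\sum_uW_j(u)\sum_{e\in E_u}\|(Ta)_e\|_V^2\le\Phi_{j+1}(a).
$$
Hence $\|KT^{k-1}x\|^2_{\hC_v}\le\Phi_1(T^{k-1}x)\le\Phi_k(x)$.
\end{proof}

\section{Periods on the Whole Polydisc}\label{sec:periods}

\subsection{General periods}
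Let $\alpha$ be a loop on $C$ that passes successively from $q_{e_j}$ to $q_{-e_j}$ for $j=1,\dots,l$, where $l=0$ is allowed. We deform it so that it meets the closed caps only during these passages, and there follows the positive real axes of the coordinates. A branch of $\log s_e$ selects an arc of the seam from $z_e=\sqrt{|s_e|}$ to $z_{-e}=\sqrt{|s_e|}$. These arcs close $\alpha\cap\hC$ up to a loop $\alpha_\us$ on $C_\us$.

A holomorphic differential $\phi$ on $\hC$ has on $V_e\setminus U_e$ a primitive $P_e$ which is a multiple of $\log z_e$ plus a Laurent series without constant term. Taking the logarithm real on the positive axis, put
$$
\reg\!\int_\alpha\phi=\int_{\alpha\cap\hC}\phi-\sum_{j=1}^l\Big(P_{e_j}\big(\sqrt{|s_{e_j}|}\big)-P_{-e_j}\big(\sqrt{|s_{e_j}|}\big)\Big).
$$
The value does not change if $\alpha$ is cut off at other radii. So it is continuous for the $L^2$-norm of $\phi$, and it is independent of $\us$ when $\phi$ is a fixed meromorphic differential.

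Let $v_\alpha(w)=\int_{z\in\alpha\cap C_v}\omega_v(z,w)$ for $w\in C_v$. This is a stable differential, with period $2\pi i\,(A\cdot\alpha_\us)$ on each $A$-cycle. Denote its coefficients in \eqref{expansion} by $x^\alpha$, and write $a\cdot b=\sum a_{e,m}b_{e,m}$ for sequences.

\begin{thm}\label{periods}
For all $0<|s_e|<1$,
$$
\int_{\alpha_\us}\Omega_\us=\sum_{j=1}^lr_{e_j}\log s_{e_j}+\reg\!\int_\alpha\Omega-\sum_{k\ge1}x^\alpha\cdot S(GS)^{k-1}x .
$$
The $k$-th term of the series has modulus at most $|\us|^k\|x^\alpha\|_V\|x\|_V$.
\end{thm}

\begin{proof}
For $\phi=\Omega_\us$, the functions $P_e(z_e)$ and $P_{-e}(s_e/z_e)$ are primitives of the same differential. Their Laurent parts have no constant term, so their difference is $r_e\log s_e$. Integrating over the arcs of the seams, we find
$$
\int_{\alpha_\us}\Omega_\us=\sum_jr_{e_j}\log s_{e_j}+\reg\!\int_\alpha(\Omega+\eta).
$$

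Let $\psi_{e,m}$ be the $A$-normalized differential of the second kind with principal part $\eps_{e,-m}$. For $w$ near $q_e$, comparison of principal parts gives
$$
\omega_{v(e)}(z,w)=-\sum_m\psi_{e,m}(z)\,\eps_{e,m}(w).
$$
Integrating in $z$ along $\alpha$ gives $x^\alpha_{e,m}=-\reg\!\int_\alpha\psi_{e,m}$. Termwise integration needs justification only for the polar part of the kernel on a segment $[0,t]$ at $q_e$. There the identity
$$
\int_{z=t}^0\frac{dz\,dw}{(z-w)^2}=\frac{dw}w+\sum_m\frac{t^{-m}}{\sqrt m}\,\eps_{e,m}(w)
$$
agrees with $\reg\!\int_t^0\eps_{e,-m}=-t^{-m}/\sqrt m$.

Since $Ka=\sum(Sa)_{e,m}\psi_{e,m}$ in $L^2$, we obtain $\reg\!\int_\alpha\eta^{(k)}=-x^\alpha\cdot ST^{k-1}x$. The estimate holds because $\|G\|\le1$ and $\|S\|=|\us|$ on $\ell^2$.
\end{proof}

\subsection{Period matrices}
Choose a symplectic basis $\{A_h,B_h\}$ of $H_1(C_\us,\ZZ)$ whose $A$-cycles span our Lagrangian, and represent the $B_h$ by loops as above. The smoothings of the differentials $v_h=v_{B_h}$ form the basis with $A$-periods $2\pi i\delta_{jh}$, and $\tau(\us)$ is the matrix of their $B$-periods. Put
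\begin{equation}\label{tauk}
\tau^{(0)}_{hj}=\reg\!\int_{B_h}v_j,\qquad\tau^{(k)}_{hj}(\us)=-x^{B_h}\cdot S(GS)^{k-1}x^{B_j}.
\end{equation}

\begin{cor}\label{matrix}
The expansion \eqref{tauexp} and the estimate \eqref{tautail} hold for all $0<|s_e|<1$.
\end{cor}

\begin{proof}
The expansion is Theorem \ref{periods}. For the estimate it suffices to show that $\|x\|_V^2\le2a^*Ya$ when $\Omega=\sum a_hv_h$. Let all $s_e$ equal $\rho$, and let $\rho\downarrow0$. The bilinear relations give
$$
\|\Omega_\us\|^2=-2a^*\re\tau(\us)\,a=\sum_{e\in E}|r_e|^2\log\frac1\rho+2a^*Ya+o(1).
$$
Direct integration of \eqref{expansion} gives
$$
\|\Omega\|^2=\sum_{e\in E}|r_e|^2\log\frac1\rho+\|x\|_V^2+\|\Omega\|^2_{\hC\setminus V}+o(1).
$$
By Theorem \ref{main} the left sides differ by $O(\sqrt{\rho\log(1/\rho)})$. Hence
\begin{equation}\label{Y}
2a^*Ya=\|x\|_V^2+\|\Omega\|^2_{\hC\setminus V},
\end{equation}
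which gives the required inequality.
\end{proof}

\section{Extremal Examples}\label{sec:examples}

\subsection{Cyclic covers}
Let $X_{p,n}$ be the compact Riemann surface of $w^p=1-\zeta^n$. The set $\{|\zeta|<1\}$ consists of $p$ disjoint discs $V_1,\dots,V_p$, each with coordinate $\zeta$. We extend differentials on these discs by zero.

\begin{lm}\label{concentrate}
For fixed $p\ge2$ and $m\ge1$, and for large $n$, there are holomorphic differentials $\phi_{j,m}$ on $X_{p,n}$ such that $\|\phi_{j,m}-\eps_{j,m}\|^2_{X_{p,n}}\to1/p$ as $n\to\infty$.
\end{lm}

\begin{proof}
Let $w_j$ be the value of $w$ at the center of $V_j$, and put
$$
\phi_{j,m}=\frac1p\sum_{k=1}^{p-1}\Big(\frac{w_j}{w}\Big)^k\frac{d(\zeta^m)}{\sqrt m}.
$$
The summands transform by distinct characters of the deck group, so they are orthogonal. The substitution $t=\zeta^n$ shows that the $k$-th summand has squared norm $p\,c_k$, where
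$$
c_k=\frac{m}{\pi n}\int_\CC|t|^{2m/n-2}\,|1-t|^{-2k/p}\,dA(t).
$$
This is finite for $n>mp$, so the summands are holomorphic. For fixed small $\delta$, the region $|t|>\delta$ contributes $O(1/n)$, and the region $|t|<\delta$ contributes $\delta^{2m/n}(1+O(\delta))$. Thus $c_k\to1$, and the squared norm of $\phi_{j,m}$ tends to $(p-1)/p$. On $V_j$ we have $w_j/w=1+O(\zeta^n)$, so $\langle\phi_{j,m},\eps_{j,m}\rangle=(p-1)/p$. The claim follows.
\end{proof}

\subsection{A converse to the area inequality}

\begin{lm}\label{realize}
Let $E$ be a finite set, and let $\mu,b,x\in\ell^2(E\times\ZZ_{>0})$ with $\|b\|_{\ell^2}\le\|\mu\|_{\ell^2}$. There are compact connected Riemann surfaces $X_n$ of genus at least two, each with a Lagrangian, with disjoint coordinate discs indexed by $E$, and with a holomorphic differential $\Omega_n$, such that
$$
G_n\mu\to b\ \text{ in }\ell^2,\qquad\|\Omega_n-x\|_{X_n}\to0 .
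$$
Here $G_n$ is the Grunsky operator, and $x$ is regarded as a differential supported on the discs.
\end{lm}

\begin{proof}
Grunsky operators are contractions. By a diagonal argument we may therefore assume that $\mu,b,x$ are finitely supported and that $\mu\ne0$. Fix $\delta>0$. We take $X=X_{p,n}$ with $p$ large and then $n$ large, and we label some of the $p$ discs by $E$. Norms of forms in this proof are taken over $X$, with $\|\overline\phi\|=\|\phi\|$ and with the two types orthogonal.

Put $\hat\mu=\sum\mu_{e,m}\overline{\eps_{e,m}}$. Let $\hat b$ be $\sum b_{e,m}\eps_{e,m}$ plus a multiple of $\eps_{j,1}$ on one unlabeled disc, chosen so that $\|\hat b\|=\|\hat\mu\|$. By Lemma \ref{concentrate} and a rescaling, there are holomorphic differentials $\phi,\psi,\Omega$ on $X$ with
$$
\|\overline\phi-\hat\mu\|<\delta,\quad\|\psi-\hat b\|<\delta,\quad\|\Omega-x\|<\delta,\quad\|\phi\|=\|\psi\| .
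$$

We now choose the Lagrangian. The harmonic form $\sigma=\overline\phi+\psi$ satisfies $\int\sigma\wedge\overline\sigma=0$. So its real and imaginary parts lie in a Lagrangian subspace of $H^1(X,\RR)$. Rational Lagrangians are dense among real ones, because a dense chart of the Lagrangian Grassmannian consists of the graphs of symmetric matrices in an integral symplectic basis. Hence there are a rational Lagrangian $L$ and a harmonic form $\sigma'$, with class in $L\otimes\CC$, such that $\|\sigma'-\sigma\|<\delta$. We take as $A$-cycles the annihilator of $L$ in $H_1(X,\ZZ)$.

Let $\nu$ be the $A$-normalized differential with principal parts $\sum_m\mu_{e,m}\eps_{e,-m}$. Put
$$
h=\sum_m\mu_{e,m}\frac{\zeta^{-m}-\overline\zeta^{\,m}}{\sqrt m}\ \text{ on }V_e\ \ (e\in E),\qquad h=0\ \text{ elsewhere}.
$$
The formula vanishes on $\partial V_e$, so $h$ is locally Lipschitz away from the centers. Thus $\beta=\nu-dh$ is a closed $L^2$-form with the same periods as $\nu$. Its $(0,1)$-part is $\hat\mu$, and its $(1,0)$-part on the labeled discs is $G\mu$.

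The class of $\beta-\sigma'$ lies in $L\otimes\CC$, so $\int(\beta-\sigma')\wedge\overline{(\beta-\sigma')}=0$. Hence the $(1,0)$- and $(0,1)$-parts of $\beta-\sigma'$ have the same norm. The second has norm less than $2\delta$. Restricting the first to the labeled discs gives $\|G\mu-b\|_{\ell^2}<4\delta$.
\end{proof}

When $E$ is a set of oriented edges, we identify the centers of $V_e$ and $V_{-e}$. This makes $X_n$ the normalization of an irreducible stable curve, on which $\Omega_n$ is a stable differential.

\subsection{Optimality}

\begin{thm}\label{sharp}
Fix the number of nodes and parameters $0<|s_e|<1$.
\begin{enumerate}
\item Let $x\in\ell^2$, and let $M$ lie between the two bounds in \eqref{twosided}. There are stable differentials $\Omega_n$ on irreducible stable curves whose coefficients $x_n$ tend to $x$ in $\ell^2$, and whose solutions $\eta_n$ satisfy $\|\eta_n\|^2\to M$.
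\item For every $N$, the constants in \eqref{tail} and \eqref{tautail} are optimal.
\end{enumerate}
\end{thm}

\begin{proof}
(1) For $\theta\in[-1,1]$ put
$$
b=\frac{d^2+\theta d}{1-d^2}\,x,\qquad y=x+b .
$$
Then $b'=\theta d\,x/(1-d^2)$ satisfies the inequality in \eqref{ellipsoid}, which is equivalent to $\|b\|_{\ell^2}\le\|Sy\|_{\ell^2}$. By the same computation, $\|y\|_U^2-\|b\|_U^2$ runs through the interval in \eqref{twosided} as $\theta$ varies. Choose $\theta$ so that it equals $M$.

Apply Lemma \ref{realize} with $\mu=Sy$. The coordinates identify the spaces $H$ of all the resulting curves. We have $T_ny=G_nSy\to b$, so $(1-T_n)y-x_n\to0$. Since $\|(1-T_n)^{-1}\|\le(1-|\us|)^{-1}$, the vectors $y_n=(1-T_n)^{-1}x_n$ tend to $y$. By \eqref{energy},
$$
\|\eta_n\|^2=\|y_n\|_U^2-\|y_n-x_n\|_U^2\to M .
$$

(2) Write $\rho=|\us|$ and choose $e$ with $|s_e|=\rho$. Let $x_{e,1}=x_{-e,1}=1$, let all other coefficients vanish, and take $\theta=1$. Then $y=x/(1-\rho)$ and $b=\rho y$. Hence $T_n^kx_n\to\rho^kx$ and $T_n^ky_n\to\rho^ky$ for each $k$. The left side of \eqref{tail} is
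$$
\|T_n^Ny_n\|_U^2-\|T_n^{N+1}y_n\|_U^2\to\rho^{2N}(1-\rho^2)\|y\|_U^2=\rho^{2N+1}\frac{1+\rho}{1-\rho}\|x\|_V^2 .
$$
In \eqref{tautail} let both vectors be the coordinate vector $a$ of $\Omega_n$. By dominated convergence the left side tends to $\sum_{k>N}\rho^{k-1}|x\cdot Sx|=\frac{\rho^{N+1}}{1-\rho}\|x\|_V^2$. By \eqref{Y}, $2a^*Ya=\|\Omega_n\|_{X_n}^2\to\|x\|_V^2$. So the two sides have the same limit.
\end{proof}

\section{Plumbing along Arbitrary Seams}\label{sec:seams}

We return to a general plumbing datum. For collections of differentials with zero periods along the seams, put $[\phi,\psi]=\sum_e[\phi_e,\psi_e]_{\gamma_e}$. On $H_0$ this is the inner product, by Stokes' theorem. The maps $I_e$ reverse the orientations of the seams, so $[J\phi,J\psi]=-[\phi,\psi]$. Therefore, for $a\in H_0$ and $\lambda\in\CC$,
\begin{equation}\label{quadratic}
[Ja+\lambda a,Ja+\lambda a]=(|\lambda|^2-1)\|a\|_U^2+2\re\big(\lambda[a,Ja]\big).
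\end{equation}
The space $H$, the map $J$ and this form depend only on the plane seams and on $\us$.

\subsection{The Grunsky norm of a seam}
Let $\zeta_e:U_e\to\DD$ be a Riemann map with $\zeta_e(q_e)=0$. It extends univalently across $\gamma_e$. For a differential $\phi_e$ along $\gamma_e$ with zero period, let $\phi_e^\pm$ be its sequences of coefficients with respect to $d(\zeta_e^{\pm m})/\sqrt m$. Put
$$
\kappa_e=\sup_{a\in H_0,\ a_{-e}\ne0}\frac{\|(Ja)_e^+\|_{\ell^2}}{\|(Ja)_e^-\|_{\ell^2}},\qquad\kappa=\max_e\kappa_e .
$$
The number $\kappa_e$ is the classical Grunsky norm of the univalent function $z_e\circ\zeta_e^{-1}$. We use only the definition just given.

\begin{lm}\label{kappa}
We have $\kappa<1$, and $\kappa=0$ if and only if all the $\Lambda_e$ are circles. For $0\ne a\in H_0$ the number $[a,Ja]/(i\|a\|_U^2)$ is real. Its supremum is $c=\kappa/\sqrt{1-\kappa^2}$, and its infimum is $-c$.
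\end{lm}

\begin{proof}
Let $c_e=\sup\|(Ja)_e^+\|_{\ell^2}/\|a_{-e}\|_U$. It is finite by Cauchy's estimates on a circle $|\zeta_e|=R>1$. Computing $[(Ja)_e,(Ja)_e]_{\gamma_e}$ in two ways gives
$$
\|(Ja)_e^-\|_{\ell^2}^2-\|(Ja)_e^+\|_{\ell^2}^2=\|a_{-e}\|_U^2 .
$$
Hence $\kappa_e<1$ and $c_e=\kappa_e/\sqrt{1-\kappa_e^2}$.

We have $[a_e,(Ja)_e]_{\gamma_e}=\langle a_e^+,(Ja)_e^+\rangle_{\ell^2}$, and the contribution of $-e$ to $[a,Ja]$ is minus the conjugate of this number. So $[a,Ja]$ is imaginary, and
$$
|[a,Ja]|\le c\sum_e\|a_e\|_U\|a_{-e}\|_U\le c\|a\|_U^2 .
$$
To approach $\pm c$, choose $e$ with $c_e=c$. Take $a$ supported on $U_e\cup U_{-e}$, with nearly extremal components of norm one, and adjust the phase of $a_e$.

If $\kappa_e=0$, the Laurent series of $1/z_e$ in $\zeta_e$ has no positive powers. Its only pole in the cap is simple and lies at $q_e$, so $z_e$ is a M\"obius function of $\zeta_e$, and $\Lambda_e$ is a circle. Conversely, if $\Lambda_e$ is a circle then $\zeta_e$ is a M\"obius function of $z_e$. In that case $(Ja)_e$ is holomorphic on $1<|\zeta_e|\le\infty$, so $(Ja)^+_e=0$.
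\end{proof}

\subsection{Summation of the series}
Let
$$
\calR=\{\lambda\in\CC:|\lambda|^2-1<2c\,|\im\lambda|\}.
$$
This is the union of the two open discs with centers $\pm ic$ whose boundaries pass through $\pm1$. It does not meet $[1,\infty)$, and
$$
\sup_{\lambda\in\calR}|\lambda|=c+\sqrt{1+c^2}=\sqrt{\frac{1+\kappa}{1-\kappa}} .
$$
By \eqref{quadratic} and Lemma \ref{kappa},
\begin{equation}\label{criterion}
\lambda\in\calR\iff[Ja+\lambda a,Ja+\lambda a]<0\ \text{ for some }a\in H_0 .
\end{equation}

\begin{thm}\label{summation}
For every plumbing datum the spectrum of $T$ lies in $\calR$. The $A$-normalized solution is $\eta=K(1-T)^{-1}x$, and \eqref{ML} and \eqref{growth} hold.
\end{thm}

\begin{proof}
Since $T$ is compact and $0\in\calR$, it suffices to consider $Ta=\lambda a$ with $\lambda\ne0$ and $a\ne0$. By Lemma \ref{operators} we have $a\in H_0$ and $Ka\ne0$, and $Ka=Ja+\lambda a$ along the seams. Lemma \ref{area} gives
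$$
[Ja+\lambda a,Ja+\lambda a]=-\|Ka\|^2<0,
$$
so $\lambda\in\calR$. In particular $1-T$ is invertible, and Lemma \ref{operators} gives the formula for $\eta$. The spectrum is compact and $\calR$ is open, so \eqref{growth} follows from the spectral radius formula.

Mittag-Leffler's summation theorem \cite[Theorem 32]{Ha} states that the entire functions $F_\delta(\lambda)=\sum_{k\ge0}\lambda^k/\Gamma(1+\delta k)$ tend to $(1-\lambda)^{-1}$ as $\delta\downarrow0$, uniformly on compact subsets of $\CC\setminus[1,\infty)$. By the holomorphic functional calculus, $F_\delta(T)\to(1-T)^{-1}$ in norm. Applying this to $x$, and then applying $K$, gives \eqref{ML}.
\end{proof}

\subsection{Divergence}

\begin{thm}\label{divergence}
Prescribe $\us$ and plane seams $\Lambda_e$ as in Definition \ref{datum}. Let $\lambda\in\calR$ and $0<\delta<|\lambda|$. There are an irreducible stable curve, a plumbing datum with these plane seams, a Lagrangian and a stable differential such that $T$ has an eigenvalue within $\delta$ of $\lambda$, and
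$$
\liminf_{k\to\infty}\|\eta^{(k)}\|^{1/k}\ge|\lambda|-\delta .
$$
\end{thm}

\begin{proof}
\textbf{Step 1.} We construct the curves. By \eqref{criterion} there is $a\in H_0$ such that $\phi=Ja+\lambda a$ satisfies $\|\phi^+\|_{\ell^2}<\|\phi^-\|_{\ell^2}$. Choose $R>1$ so close to $1$ that each $z_e\circ\zeta_e^{-1}$ is univalent, and each $a_e$ is holomorphic, near $|\zeta_e|\le R$. Let $\mu$ and $b$ be the sequences of negative and positive Laurent coefficients of $\phi$ in the coordinates $\zeta_e/R$. For $R$ close enough to $1$ we still have $\|b\|_{\ell^2}<\|\mu\|_{\ell^2}$.

Apply Lemma \ref{realize} to $\mu$, $b$ and $x=a$, and call the resulting coordinates $\zeta_e/R$. On $X_n$ take the caps $\{|\zeta_e|<1\}$, and let $z_e$ be the prescribed univalent function of $\zeta_e$. This is a plumbing datum with plane seams $\Lambda_e$. The regular parts $x_n$ of $\Omega_n$ tend to $a$ in $H$.

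\textbf{Step 2.} We pass to a limit operator. Let $P_\pm:H\to\ell^2$ send $a'$ to the positive and negative coefficients of $Ja'$ in the coordinates $\zeta_e/R$. Let $\iota:\ell^2\to H$ be restriction from $\{|\zeta_e|<R\}$ to the caps. These operators do not depend on $n$, and they are compact by Montel's theorem. The negative coefficients of $K_na'$ are $P_-a'$, so by Lemma \ref{grunsky} its positive coefficients are $G_nP_-a'$. Thus
$$
T_n=\iota\,(G_nP_--P_+),\qquad T_na\to\iota(b-P_+a)=\lambda a .
$$
Along a subsequence the contractions $G_n$ converge in the weak operator topology. Since $\iota$ and $P_-$ are compact, $T_n$ then converges in norm to a compact operator $T_\infty$, and $T_\infty a=\lambda a$.

\textbf{Step 3.} Take a circle about $\lambda$, of radius less than $\delta$, that separates $\lambda$ from the rest of the spectrum of $T_\infty$. The corresponding Riesz projections satisfy $\Pi_n\to\Pi_\infty$ in norm, so $\Pi_nx_n\to\Pi_\infty a=a\ne0$. Fix $n$ with $\Pi_nx_n\ne0$. The range of $\Pi_n$ is finite-dimensional, and the eigenvalues of $T_n$ on it lie within $\delta$ of $\lambda$. Since $\Pi_n$ is bounded and commutes with $T_n$,
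$$
\liminf_k\|T_n^kx_n\|_U^{1/k}\ge|\lambda|-\delta .
$$
Finally $\|T_n^kx_n\|_U\le\mathrm{const}\cdot\|\eta^{(k)}\|$ by Lemma \ref{operators}.
\end{proof}

Theorems \ref{summation} and \ref{divergence} together prove Theorem \ref{intro3}. Divergence requires neither large genus nor a special choice of Lagrangian, as our last example shows.

\begin{ex}[Rational components in genus two]
Fix $0<\epsilon<1$, and let $\Lambda$ be the ellipse $z=w+\epsilon/w$, $|w|=1$. Then $w$ is a conformal coordinate on its exterior. We use one node with $s_e=1$, and identify $U_e$ and $U_{-e}$ with the interior and the exterior of $\Lambda$. Choose
$$
1<\sigma<\sqrt{\frac{1+\epsilon}{1-\epsilon}},\qquad\sigma(1-\epsilon)<t<\frac{1+\epsilon}\sigma .
$$
Put $\lambda=i\sigma$, $a_e=dz$ and $a_{-e}=d(it/w)$. The two components of $Ja+\lambda a$ have primitives
$$
u_1=i\Big(\sigma w+\frac{\sigma\epsilon+t}{w}\Big),\qquad u_2=w+\frac{\epsilon-\sigma t}{w}.
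$$
Since $\sigma\epsilon+t>\sigma$, the map $u_1$ sends $\Lambda$ diffeomorphically onto an ellipse traversed clockwise. Since $|\epsilon-\sigma t|<1$, the map $u_2$ sends it onto an ellipse traversed counterclockwise. Glue the interior of the first ellipse to $U_e$ by $u_1$, and the interior of the second to $U_{-e}$ by $u_2$. This gives two spheres with a plumbing datum. The differential of the plane coordinate on the two elliptical regions equals $Ja+\lambda a$ along the seams. Hence $Ta=\lambda a$ by Lemma \ref{operators}.

Now identify two points inside each elliptical region. The result is a stable curve of genus two with two rational components. Its stable differentials are the differentials of the third kind with poles at the chosen points. By Runge's theorem, their restrictions $x$ to $U_e\cup U_{-e}$ span a dense subspace of $H$ as the points vary. So we can choose the points and $\Omega$ so that the Riesz projection of $x$ at $\lambda$ is nonzero.

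Plumb the two new nodes in the standard way, in small coordinate discs, with parameter $s'$. By \eqref{defT}, the blocks of the new operator that involve the new caps have norm $O(\sqrt{|s'|})$. The new components of the initial vector are also $O(\sqrt{|s'|})$. After rescaling the new caps to unit discs, the operator therefore tends in norm to $T\oplus0$ as $s'\to0$, and the initial vector tends to $(x,0)$. Since $|\lambda|>1$, the argument of Step 3 shows that $\|\eta^{(k)}\|$ grows exponentially for all small $s'\ne0$.
\end{ex}

\end{document}
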